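\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\MM{{\mathbb M}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\dd{{\mathbf d}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}

\title{Sparse Subresultants and Monomial Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

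\begin{document}
\maketitle

\begin{abstract}
For $n$ Laurent polynomials in $n$ variables with arbitrary supports of mixed volume $\dd>0$, and any set of $\dd$ monomials, we construct an explicit integer polynomial in the coefficients which, over every field, is non-zero exactly when these monomials form a basis of the quotient algebra. This extends a criterion of D'Andrea and Jeronimo from dense systems to all sparse ones. We also treat arbitrary supports in affine space, where one further condition, the finiteness of the zero set, is needed, and we factor the generalized Vandermonde determinants of the roots.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_n$ be Laurent polynomials in $n$ variables over a field $\KK$, whose exponents lie in prescribed finite sets $A_1,\dots,A_n\subset\ZZ^n$. By the theorem of \citet{Ber}, a generic system of this kind has $\dd$ roots in the torus, where $\dd$ is the mixed volume of the convex hulls of the $A_i$. This number is often much smaller than the product of the degrees.

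In algebraic terms, the quotient $\cA:=\KK[x_1^{\pm1},\dots,x_n^{\pm1}]/(f_1,\dots,f_n)$ generically has dimension $\dd$, and it is spanned by monomials. For which values of the coefficients is a prescribed set $\MM$ of $\dd$ monomials a basis of $\cA$?

For dense polynomials of degrees $d_1,\dots,d_n$ and the quotient of $\KK[x_1,\dots,x_n]$, this was answered by \citet[Theorem 4.1]{DJ}, extending work of \citet{Mac}. A set of $d_1\cdots d_n$ monomials is a basis if and only if the resultant of the leading forms, multiplied by a subresultant in the sense of \citet{Cha}, is non-zero. If the supports force the system to have fewer than $d_1\cdots d_n$ roots, that product vanishes identically and says nothing about the bases of the quotient.

Our main result, Theorem \ref{mt}, answers the question for all supports with $\dd>0$, all sets $\MM$ and all fields. We define a \emph{sparse subresultant} $\Delta_\MM$ from the determinant of an explicit Koszul complex, and prove that
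\[
\MM\text{ is a basis of }\cA\iff \Delta_\MM(f)\prod_v\Res_v(f)\neq0,
\]
where the $\Res_v$ are the facet resultants. The Newton polytopes need not be full-dimensional or have a common normal fan, the supports need not generate $\ZZ^n$, and the roots need not be simple. The theorem also covers polynomials with constant terms in affine space, and for dense supports it gives exactly the polynomial of D'Andrea and Jeronimo.

One would like such a polynomial for arbitrary supports in affine space too. We show that it does not always exist, and that the only obstruction comes from systems with infinitely many roots (Theorem \ref{affine}). We also extend to all supports the Vandermonde formula of \citet[Theorem 6.2]{DJ}, with explicit exponents and sign (Theorem \ref{vdm}).

The later work on multivariate subresultants in \citet{BD} and \citet{DKS1,DKS2} concerns dense systems. The toric subresultants of \citet{DK} are attached to $n+1$ polynomials of ample degrees and a single monomial of critical degree. For $n$ sparse polynomials, \citet{ER} and \citet{PS} constructed particular sets $\MM$ that are bases for generic coefficients. We know of no earlier polynomial criterion for an arbitrary $\MM$.

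Several ingredients come from other work. The conditions under which a sparse system has the generic \emph{number} of roots are known \citep{Ber,Roj,DS,Mon}; we derive the form we need along the way. The shifted polytopes in our complexes go back to \citet{CE}. Complexes of this type were used by \citet{BT} to solve sparse systems, and by \citet{DJ2} to compute the resultant of $n+1$ Laurent polynomials. That facet resultants are the denominators of global residues is due to \citet{CDS}.

In Section \ref{prel} we reduce the problem to a computation in codimension one. Sparse subresultants are constructed in Section \ref{kos}, and the main theorem is proved in Section \ref{bases}. Section \ref{aff} deals with arbitrary supports in affine space, and Section \ref{res} with residues and Vandermonde determinants. In Section \ref{comp} we compare our results with the dense case and with mixed monomial bases.

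\section{Preliminary Results}\label{prel}

Fix $0\le r\le n$, set $\Gamma:=\NN^r\times\ZZ^{n-r}$, and let $A_1,\dots,A_n\subset\Gamma$ be finite and non-empty. Thus $r=0$ corresponds to the torus and $r=n$ to affine space. We identify monomials with their exponents. Take indeterminates $c_{i,a}$ and put
\[
F_i:=\sum_{a\in A_i}c_{i,a}x^a,\qquad C:=\ZZ[c_{i,a}],\qquad k:=\QQ(c_{i,a}),
\]
\[
B:=C[\Gamma]/(F_1,\dots,F_n),\qquad E:=B\otimes_Ck,\qquad \dd:=\dim_kE.
\]
We assume throughout that $0<\dd<\infty$, and $\MM\subset\Gamma$ is a set of $\dd$ monomials. Let $B'$ be the image of $B$ in $E$.

A \emph{system} $f=(f_1,\dots,f_n)$ over a field $\KK$ is the image of $(F_1,\dots,F_n)$ under a ring homomorphism $C\to\KK$; coefficients are allowed to vanish. We write $\qq$ for the kernel of this homomorphism and $\cA:=\KK[\Gamma]/(f_1,\dots,f_n)$. The letter $\pp$ always denotes a prime of height one of $C$. Since $C$ is factorial,
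\begin{equation}\label{krull}
C_\qq=\{g\in k:\ \ord_\pp g\ge0\ \text{ for all }\pp\subset\qq\}.
\end{equation}
If $N\subset E$ is a free $C_\pp$-module of rank $\dd$, we write $[N:\MM]$ for the order at $\pp$ of the determinant of $\MM$ in a basis of $N$. It equals $\infty$ when $\MM$ is not a basis of $E$.

\begin{proposition}\label{free}
The following conditions are equivalent:
\begin{enumerate}
\item $\dim_\KK\cA=\dd$.
\item $\dim_\KK\cA<\infty$, and $B'_\qq$ is a finite $C_\qq$-module.
\end{enumerate}
When they hold, $B'_\qq$ is free of rank $\dd$ and $B'_\qq\otimes\KK=\cA$.
\end{proposition}

\begin{proof}
We may assume that $\dim_\KK\cA<\infty$. Then $f_1,\dots,f_n$ is a regular sequence at each of its roots, so $B$ is flat over $C$ at every prime above $\qq$ \citep[Corollary to Theorem 22.5]{Mat}. The kernel of $B\to B'$ is $C$-torsion, so it vanishes at these primes. Hence $B'\otimes\KK=\cA$.

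Let $\widehat C$ be the completion of $C_\qq$, a regular local ring. As $\widehat C$ is henselian and the closed fiber is finite, there is a decomposition
\[
B'\otimes_C\widehat C=B_1\times B_2
\]
in which $B_1$ is finite over $\widehat C$ and $B_2$ has empty closed fiber \citep[Tag 04GG]{St}. By the flatness just proved, $B_1$ is free of rank $\dim_\KK\cA$. On the other hand, $B'\otimes_C\widehat C$ embeds in its localization $E\otimes_C\widehat C$, so it is torsion-free of rank $\dd$. Therefore $\dim_\KK\cA=\dd$ if and only if $B_2=0$. By Nakayama's lemma, this happens if and only if $B'\otimes_C\widehat C$ is finite over $\widehat C$. Being finite, or finite and free, descends from $\widehat C$ to $C_\qq$ by faithful flatness.
\end{proof}

\begin{corollary}\label{reduce}
Let $R,\Delta\in C$ satisfy the following conditions:
\begin{enumerate}
\item[(i)] For every prime $\qq$ of $C$, the module $B'_\qq$ is finite over $C_\qq$ if and only if $R\notin\qq$.
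\item[(ii)] For every $\pp$ with $R\notin\pp$, we have $\ord_\pp\Delta=[B'_\pp:\MM]$.
\end{enumerate}
Then $\MM$ is a basis of $\cA$ if and only if $\dim_\KK\cA<\infty$ and $R(f)\Delta(f)\ne0$.
\end{corollary}

\begin{proof}
By (i) and Proposition \ref{free}, either side implies that $B'_\qq$ is free and specializes to $\cA$. Let $\theta\in C_\qq$ be the determinant of $\MM$ in a basis of $B'_\qq$. Then $\MM$ is a basis of $\cA$ if and only if $\theta(f)\ne0$. Since $R\neq0$ by (i), condition (ii) shows that $\Delta=0$ if and only if $\theta=0$. If they are non-zero, (ii) and \eqref{krull} show that $\theta/\Delta$ is a unit of $C_\qq$.
\end{proof}

\section{Sparse Subresultants and Koszul Complexes}\label{kos}

In this section $r=0$. Solving each equation $F_i=0$ for one of its coefficients shows that $B$ is a regular domain. Hence $E$ is a field, and by Bernstein's theorem its degree $\dd$ is the mixed volume of the polytopes $P_i:=\conv(A_i)$. Set $P:=P_1+\dots+P_n$. For a non-empty compact set $Q\subset\RR^n$ we write $h_Q(v):=\max_{u\in Q}\langle u,v\rangle$.

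\subsection{Facet Resultants and Valuations}

For $v\in\RR^n$, let $F_i^v$ be the sum of the terms of $F_i$ with $\langle a,v\rangle=h_{P_i}(v)$. Let $v\in\ZZ^n$ be primitive. After division by monomials, $F_1^v,\dots,F_n^v$ are functions on the $(n-1)$-dimensional torus over $C$ with character lattice $v^\perp\cap\ZZ^n$. They define an integral scheme $Z_v$. If $Z_v$ dominates a hypersurface of $\Spec C$, we set $\Res_v:=r_v^{\mu_v}$, where $r_v\in C$ is an irreducible equation of this hypersurface and $\mu_v$ is the degree of $Z_v$ over it. Otherwise $\Res_v:=1$.

This is the \emph{facet resultant} in direction $v$, normalized as in \citet{DS}, except that we use outer normals. It is a primitive polynomial, defined up to sign. It equals $1$ unless $v$ is an outer normal to a facet of $P$, because in the other cases the fibers of $Z_v\to\Spec C$ are stable under a torus of positive dimension. Sums and products over $v$ run over the primitive outer facet normals of $P$.

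Let $\Sigma$ be a complete smooth fan such that every $h_{P_i}$ is linear on its cones. Let $X$ be the associated toric scheme over $C$, with the following sign convention. The chart of the maximal cone generated by $v_1,\dots,v_n$ is $\Spec C[y_1,\dots,y_n]$, where $x^u=\prod_jy_j^{-\langle u,v_j\rangle}$. Take $a_i\in A_i$ with $h_{P_i}=\langle a_i,\cdot\rangle$ on this cone. Then
\begin{equation}\label{local}
G_i:=x^{-a_i}F_i=c_{i,a_i}+\sum_{a\ne a_i}c_{i,a}\prod_jy_j^{\langle a_i-a,v_j\rangle}\in C[y].
\end{equation}
The equations $G_1=\dots=G_n=0$ define a closed subscheme $W\subset X$, which is proper over $C$. By \eqref{local}, each chart of $W$ is an affine space over $\ZZ$ with $y_1,\dots,y_n$ among its coordinates. So $W$ is regular and integral, with function field $E$. Each ray $v$ of $\Sigma$ gives a prime divisor $W_v$ of $W$, which contains $Z_v$ as a dense open subset. Its valuation $\ord_v$ does not depend on $\Sigma$, and $\ord_v(x^u)=-\langle u,v\rangle$.

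Let $O_\pp$ be the integral closure of $C_\pp$ in $E$.

\begin{lemma}\label{val}
\begin{enumerate}
\item We have $W\times_C\Spec C_\pp=\Spec O_\pp$. Its closed points are the generic points of those $W_v$ with $\Res_v\in\pp$, which have residue degree $\ord_\pp\Res_v$, and possibly other points, at which all monomials are units.
\item For any prime $\qq$ of $C$, a monomial $x^u\in E$ is integral over $C_\qq$ if and only if $\langle u,v\rangle\le0$ for every $v$ with $\Res_v\in\qq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in W$ lie above $\pp$. The dimension formula \citep[Theorem 15.6]{Mat} gives $\dim\cO_{W,w}+\operatorname{trdeg}(\kappa(w)/\kappa(\pp))=1$. As $w$ is not the generic point, the second term is zero. So $W\times_C\Spec C_\pp$ is proper and quasi-finite over $C_\pp$, hence finite. Being normal, it equals $\Spec O_\pp$. The rest of (1) follows from the definition of $\Res_v$, since monomials are units outside the divisors $W_v$.

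An element of $E$ is integral over $C_\qq$ if and only if its minimal polynomial has coefficients in $C_\qq$. By \eqref{krull}, this means that it lies in $O_\pp$ for all $\pp\subset\qq$. Thus (2) follows from (1).
\end{proof}

For an integer-valued function $b$ on the rays of $\Sigma$, let $N_\pp(b)$ be the fractional ideal of $O_\pp$ defined by $\ord_v\ge-b(v)$ at the $W_v$ above $\pp$, and by regularity at the other closed points. It is a free $C_\pp$-module of rank $\dd$. Raising $b(v)$ by one enlarges it by a module of length $\ord_\pp\Res_v$, so
\begin{equation}\label{shift}
[N_\pp(b):\MM]=[N_\pp(b'):\MM]+\sum_v\big(b(v)-b'(v)\big)\ord_\pp\Res_v .
\end{equation}

\subsection{Sparse Subresultants}

Write $C\langle Q\rangle$ for the free $C$-module on the lattice points of a set $Q\subset\RR^n$. Let $\Lambda\subset\RR^n$ be any non-empty rational polytope, possibly a point. For $I\subset\{1,\dots,n\}$ set
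\[
Q_I:=\Lambda+\sum_{i\notin I}P_i,\qquad Q:=Q_\emptyset=\Lambda+P.
\]
The Koszul complex of $F_1,\dots,F_n$ has the finite subcomplex
\[
\mathbf K(\Lambda):\quad 0\to K_n\to\cdots\to K_1\to K_0\to0,\qquad K_j:=\bigoplus_{|I|=j}C\langle Q_I\rangle ,
\]
whose last map is $(g_1,\dots,g_n)\mapsto\sum_i g_iF_i$.

\begin{proposition}\label{resol}
The complex $\mathbf K(\Lambda)$ is a free resolution of the $C$-submodule $N\subset E$ spanned by the monomials in $Q$. For every $\pp$, the localization of $N$ at $\pp$ is $N_\pp(\lfloor h_Q\rfloor)$.
\end{proposition}

\begin{proof}
Choose $\Sigma$ so that $h_\Lambda$ is also linear on its cones. Let $\cO(b)$ be the line bundle on $X$ generated in each chart by $\prod_jy_j^{-b(v_j)}$. The part of degree $u$ of $H^j(X,\cO(b))$ is the reduced $(j-1)$-st cohomology group of the full simplicial subcomplex of $\Sigma$ on the rays with $\langle u,v\rangle>b(v)$. This is \citet[Theorem 9.1.3]{CLS}, whose \v Cech computation is valid over any ring.

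For $b=\lfloor h_{Q_I}\rfloor$ the inequality is equivalent to $\langle u,v\rangle>h_{Q_I}(v)$. The subcomplex is then a deformation retract of the convex set $\{v\in\RR^n:\langle u,v\rangle>h_{Q_I}(v)\}$, so it is empty or contractible. We obtain Demazure's vanishing theorem over $C$: the bundle $\cO(\lfloor h_{Q_I}\rfloor)$ has global sections $C\langle Q_I\rangle$ and no higher cohomology.

Now put $b=\lfloor h_Q\rfloor$, so that $\lfloor h_{Q_I}\rfloor=b-\sum_{i\in I}h_{P_i}$. By \eqref{local}, $G_1,\dots,G_n$ is a regular sequence. Hence the Koszul complex of sheaves with terms $\bigoplus_{|I|=j}\cO(\lfloor h_{Q_I}\rfloor)$ is a finite resolution of $\cO(b)|_W$. Its terms have no higher cohomology, so it stays exact on taking global sections. Thus $\mathbf K(\Lambda)$ resolves $H^0(W,\cO(b)|_W)\subset E$, and this module is $N$. Lemma \ref{val} identifies its localizations.
\end{proof}

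Suppose that $\MM\subset Q$. Let $\mathbf K(\Lambda,\MM)$ be the complex obtained by replacing $K_0$ with $K_0/C\langle\MM\rangle$. If it is exact over $k$, let $\Delta^\Lambda_\MM$ be its determinant in the monomial bases, an alternating product of minors of the differentials \citep[Appendix A]{GKZ}. Otherwise set $\Delta^\Lambda_\MM:=0$. We will use that the order at $\pp$ of the determinant of a generically exact complex of free $C$-modules is $\sum_j(-1)^j\operatorname{length}(H_j)_\pp$ \citep[Appendix A, Theorem 30]{GKZ}.

\begin{theorem}\label{sub}
There is a polynomial $\Delta_\MM\in C$, unique up to sign, such that
\begin{equation}\label{order}
\ord_\pp\Delta_\MM=[N_\pp(h_\MM):\MM]\qquad\text{for all }\pp.
\end{equation}
For every rational polytope $\Lambda$ with $\MM\subset Q=\Lambda+P$, it satisfies
\begin{equation}\label{formula}
\Delta^\Lambda_\MM=\pm\,\Delta_\MM\prod_v\Res_v^{\lfloor h_Q(v)\rfloor-h_\MM(v)} .
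\end{equation}
Moreover:
\begin{enumerate}
\item For a system $f$ over any field, $\Delta^\Lambda_\MM(f)\ne0$ if and only if the last map of $\mathbf K(\Lambda,\MM)$, specialized at $f$, is onto.
\item For fixed $\Lambda$, the polynomials $\Delta^\Lambda_\MM$ with $\MM\subset Q$ have no common factor in $C$.
\end{enumerate}
\end{theorem}

We call $\Delta_\MM$ the \emph{sparse subresultant} of $\MM$. Formula \eqref{formula} computes it.

\begin{proof}
By Proposition \ref{resol}, $H_0$ and $H_1$ of $\mathbf K(\Lambda,\MM)$ are the cokernel and the kernel of $C\langle\MM\rangle\to N$, and the other homology modules vanish. If $\MM$ is not a basis of $E$, we take $\Delta_\MM=0$. In this case $\Delta^\Lambda_\MM=0$, and the last map is not onto over $k$, hence not under any specialization.

If $\MM$ is a basis of $E$, the only homology is $N/C\langle\MM\rangle$, so
\begin{equation}\label{ordL}
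\ord_\pp\Delta^\Lambda_\MM=[N_\pp(\lfloor h_Q\rfloor):\MM].
\end{equation}
By \eqref{shift}, the element $\Delta_\MM\in k$ defined by \eqref{formula} satisfies \eqref{order}. These orders do not depend on $\Lambda$, and they are non-negative because $\MM\subset N_\pp(h_\MM)$. As the units of $C$ are $\pm1$, the first two assertions follow.

By Nakayama's lemma, the map in (1) is onto if and only if $N_\qq=C_\qq\langle\MM\rangle$. Applying \eqref{krull} to coordinates in the basis $\MM$ of $E$, we see that this equality holds if and only if it holds after localizing at every $\pp\subset\qq$. By \eqref{ordL}, this means that $\Delta^\Lambda_\MM\notin\qq$.

Finally, the monomials in $Q$ generate the free $C_\pp$-module $N_\pp(\lfloor h_Q\rfloor)$, so $\dd$ of them form a basis. Together with \eqref{ordL}, this gives (2).
\end{proof}

\section{Monomial Bases and Sparse Subresultants}\label{bases}

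We now allow any $r$. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. For $j\le r$, let $\nu_j:=-h_\MM(-e_j)\ge0$ be the least exponent of $x_j$ in $\MM$. Put
\[
R:=\prod_{v\ne-e_1,\dots,-e_r}\Res_v .
\]

\begin{theorem}\label{mt}
Let the supports be arbitrary if $r=0$, and let each of them contain $0$ if $r>0$. Then $\dd$ is their mixed volume. For every system $f$ over every field $\KK$, we have $\dim_\KK\cA=\dd$ if and only if $R(f)\neq0$. A set $\MM\subset\Gamma$ of $\dd$ monomials is a basis of $\cA$ if and only if the polynomial
\begin{equation}\label{crit}
\cP_\MM:=R\,\Delta_\MM\prod_{j=1}^r\Res_{-e_j}^{\nu_j}
\end{equation}
does not vanish at $f$.
\end{theorem}

\begin{proof}
Each $F_i$ contains a monomial that is invertible in $\ZZ[\Gamma]$. Solving for its coefficient shows that $B$ is a polynomial ring over $\ZZ[\Gamma]$. So $B=B'$ is a normal domain, and $E$ is the field considered in Section \ref{kos}.

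The ring $B_\qq$ is finite over $C_\qq$ if and only if every $x^u$ with $u\in\Gamma$ is integral over $C_\qq$. By Lemma \ref{val}, this means that every $v$ with $\Res_v\in\qq$ is a non-negative combination of $-e_1,\dots,-e_r$. Suppose such a combination involves two vectors $-e_j$ and $-e_l$. Since $0\in P\subset\conv(\Gamma)$, the corresponding face of $P$ lies in $\{u_j=u_l=0\}$, and so $\Res_v=1$. Therefore $B_\qq$ is finite if and only if $R\notin\qq$. This is condition (i) of Corollary \ref{reduce}. It also shows that $R(f)\ne0$ implies $\dim_\KK\cA<\infty$, so the statement on the dimension follows from Proposition \ref{free}.

If $R\notin\pp$, then $B_\pp$ is finite and normal, so $B_\pp=O_\pp=N_\pp(0)$. By \eqref{shift} and \eqref{order},
\[
[B_\pp:\MM]=\ord_\pp\Delta_\MM-\sum_vh_\MM(v)\ord_\pp\Res_v
=\ord_\pp\Big(\Delta_\MM\prod_{j=1}^r\Res_{-e_j}^{\nu_j}\Big).
\]
This is condition (ii), and Corollary \ref{reduce} gives the result.
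\end{proof}

The whole criterion can be read from the rank of one matrix.

\begin{corollary}
In the setting of Theorem \ref{mt}, choose $\Lambda$ so that $\MM\subset Q$, that $\lfloor h_Q(-e_j)\rfloor=0$ for $j\le r$, and that $h_Q(v)\ge h_\MM(v)+1$ for all other facet normals $v$ of $P$. Then $\MM$ is a basis of $\cA$ if and only if
\[
\KK\langle Q\rangle=\KK\langle\MM\rangle+\sum_{i=1}^nf_i\,\KK\langle Q_{\{i\}}\rangle .
\]
\end{corollary}

\begin{proof}
By \eqref{formula}, $\Delta^\Lambda_\MM$ and $\cP_\MM$ vanish at the same systems. Now apply Theorem \ref{sub}(1).
\end{proof}

For instance, $\Lambda=[0,t]^r\times[-t,t]^{n-r}$ meets these conditions for large $t$.

\begin{example}\label{bil}
Let $n=2$, $r=0$ and
\[
F_1=a_0+a_1x_1+a_2x_2+a_3x_1x_2,\qquad F_2=b_0+b_1x_1+b_2x_2+b_3x_1x_2 .
\]
Here $\dd=2$, and the dense resultant of the leading forms is identically zero. Write $[ij]:=a_ib_j-a_jb_i$. The facet resultants in the directions $e_1,-e_1,e_2,-e_2$ are $[13],[02],[23],[01]$. For $\Lambda=\{(-\frac12,-\frac12)\}$, the complex $\mathbf K(\Lambda)$ is just the $2\times4$ matrix of coefficients.

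For $\MM=\{1,x_1\}$ we get $\Delta^\Lambda_\MM=\pm[23]=\pm\Res_{e_2}$, so $\Delta_\MM=\pm1$. This set is a basis whenever $\dim_\KK\cA=2$. For $\MM=\{1,x_1x_2\}$ we get $\Delta_\MM=\pm[12]$, so this set is a basis if and only if $[01][02][13][23][12]\ne0$.
\end{example}

\section{Arbitrary Supports in Affine Space}\label{aff}

In this section $r=n$, and we drop the hypothesis that $0\in A_i$. The generic system may now have roots, even multiple ones, on coordinate subspaces, and $\dd$ may exceed the mixed volume \citep[see][]{HS2,HJS}. A single polynomial is no longer enough.

\begin{example}\label{counter}
Let $F_1=a_1x_1+b_1x_1^2$, $F_2=a_2+b_2x_1x_2$ and $F_3=a_3+b_3x_1x_3$. Whenever $a_1b_1b_2b_3\ne0$, we have
\[
\cA\simeq\KK\times\KK[x_2,x_3]/(a_2,a_3).
\]
So $\dd=1$, and on this open set $\MM=\{1\}$ fails to be a basis exactly when $a_2=a_3=0$. Over $\CC$ this locus has codimension two, so it is not the zero set of one polynomial.
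\end{example}

The exceptional systems in this example have infinitely many roots. We will show that nothing else goes wrong.

For $S\subset\{1,\dots,n\}$, let $F_{i,S}$ be obtained from $F_i$ by setting $x_j=0$ for $j\notin S$. Put $I(S):=\{i:F_{i,S}\ne0\}$ and $F_S:=(F_{i,S})_{i\in I(S)}$. Let $Y_S\subset\Spec B$ be the locus where $x_j\ne0$ exactly for $j\in S$. Solving each equation of $F_S$ for one coefficient shows that $Y_S$ is irreducible, of codimension $n-|S|+|I(S)|$ in $\Spec C[x]$.

We call $S$ \emph{active} if $Y_S$ dominates $\Spec C$. Since $\dd<\infty$, Bernstein's theorem shows that $S$ is active if and only if $|I(S)|=|S|$ and, when $S\neq\emptyset$, the supports of $F_S$ have positive mixed volume in $\ZZ^S$. Define
\[
R^+:=\prod_{S\text{ active}}\ \prod_v\Res_v(F_S),
\]
where $v$ runs over the primitive vectors of $\ZZ^S$ that have a positive coordinate.

To define the subresultant we enlarge the polytopes. Let $\Theta:=\conv(0,e_1,\dots,e_n)$, let $d$ be the largest degree of the $F_i$, and set $s:=(2d)^n$. Choose an integer $t\ge\dd$ with $\MM\subset t\Theta$, and put
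\[
P_i^+:=\conv\big(\{0\}\cup(P_i+s\Theta)\big),\qquad
Q_I^+:=(t+s|I|)\Theta+\sum_{i\notin I}P_i^+,\qquad Q^+:=Q^+_\emptyset .
\]

\begin{lemma}\label{present}
With $\phi(g_1,\dots,g_n):=\sum_ig_iF_i$, the following sequence is exact:
\[
\bigoplus_{i=1}^nk\langle Q^+_{\{i\}}\rangle\stackrel{\phi}{\longrightarrow}k\langle Q^+\rangle\longrightarrow E\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $X^+$ be the toric variety of $Q^+$ over $k$. The outer normal cone at the vertex $0$ is the negative orthant, and its chart is $\Spec k[x_1,\dots,x_n]$. We regard $F_i$ as a section of the line bundle given by the function
\[
H_i:=h_{P_i^+}-s\,h_\Theta=\max(h_{P_i},-s\,h_\Theta),
\]
which is linear on the cones of the fan and zero on the negative orthant. We claim that these sections have no common zero outside the affine chart.

Suppose there is one. It lies in the orbit of a cone whose relative interior contains a rational vector $v$ with $\max_jv_j=1$. At most $n-1$ of the numbers $-v_j$ are positive. So for some $\ell\in\{1,2d,\dots,(2d)^{n-1}\}$, none of them lies in the interval $(\ell,2d\ell]$. Put $S:=\{j:-v_j\le\ell\}$, and note that $v|_S\neq0$. For $a\in A_i$ we have
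\[
\langle a,v\rangle\ge-d\ell\ge-s\quad\text{if }a\in\NN^S,\qquad
\langle a,v\rangle<d-2d\ell\le-d\ell\quad\text{otherwise.}
\]
Hence, for $i\in I(S)$, we have $H_i(v)=h_{P_i}(v)$, and up to a monomial the section $F_i$ restricts on the orbit to $F_i^v=(F_{i,S})^v$. These polynomials therefore have a common root in $(\overline k^{\,*})^S$.

By generic smoothness, for general complex coefficients they have a common root $\xi\in(\CC^*)^S$ at which their differentials are independent. They are a specialization of $F_S$, so by the implicit function theorem all nearby specializations of $F_S$ have a root in $(\CC^*)^S$. Thus $S$ is active, $|I(S)|=|S|$, and $\xi$ is an isolated root. This is impossible, because the $(F_{i,S})^v$ are homogeneous for the non-zero weight $v|_S$. The claim follows.

So the zero scheme of the sections is $\Spec E$. It has codimension $n$ and lies in a smooth chart, so the Koszul complex of the sections resolves its structure sheaf. After twisting by the bundle of $Q^+$, the terms are sums of the globally generated bundles of the lattice polytopes $Q_I^+$. These have no higher cohomology \citep[Theorem 9.2.3]{CLS}, and taking global sections proves the lemma.
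\end{proof}

Write the matrix of $\phi$ with columns indexed by the monomials in $Q^+$, and keep a maximal linearly independent set of rows. By the lemma, deleting the columns indexed by $\MM$ leaves a square matrix. Let $\Delta^+_\MM\in C$ be its determinant, divided by the greatest common divisor of all the maximal minors formed from these rows.

\begin{theorem}\label{affine}
Let $A_1,\dots,A_n\subset\NN^n$ be any supports with $0<\dd<\infty$, and let $f$ be a system over any field $\KK$. A set $\MM$ of $\dd$ monomials is a basis of $\KK[x_1,\dots,x_n]/(f_1,\dots,f_n)$ if and only if $f$ has finitely many roots in $\overline\KK^{\,n}$ and
\[
R^+(f)\,\Delta^+_\MM(f)\ne0 .
\]
The finiteness condition can be omitted if every $S$ with $|I(S)|\le|S|$ is active.
\end{theorem}

\begin{proof}
We check the conditions of Corollary \ref{reduce}. The module $B'_\qq$ is finite if and only if $x_1,\dots,x_n\in E$ are integral over $C_\qq$. This can be tested modulo nilpotents, and hence in the residue fields of $E$. These are the function fields of the $Y_S$ with $S$ active. In such a field $x_j=0$ for $j\notin S$. For $j\in S$, the minimal polynomial of $x_j$ is the same as for the generic Laurent system $F_S$, since adjoining the unused coefficients does not change it. Lemma \ref{val}(2), applied to each $F_S$, now gives condition (i) for $R^+$.

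Let $R^+\notin\pp$. Then $B'_\pp$ is finite and torsion-free, hence free of rank $\dd$. By Lemma \ref{present} and the duality of Pl\"ucker coordinates, the maximal minor complementary to a set $\MM'\subset Q^+$ has order $\gamma+[B'_\pp:\MM']$ at $\pp$, with $\gamma$ independent of $\MM'$. All the numbers $[B'_\pp:\MM']$ are non-negative. The algebra $B'_\pp/\pp B'_\pp$ is a $\dd$-dimensional quotient of a polynomial ring, so it has a basis $\MM'$ of monomials of degree less than $\dd$. This set lies in $Q^+$ and has $[B'_\pp:\MM']=0$. So the greatest common divisor has order $\gamma$, which gives condition (ii) for $\Delta^+_\MM$.

For the last assertion, every irreducible component of $\Spec B$ has codimension at most $n$ in $\Spec C[x]$. It is therefore the closure of some $Y_S$ with $|I(S)|\le|S|$. If all such $S$ are active, every component dominates $\Spec C$, and the kernel of $B\to B'$ is nilpotent. Then the finiteness of $B'_\qq$ implies that $f$ has finitely many roots.
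\end{proof}

\section{Residues and Generalized Vandermonde Determinants}\label{res}

We return to $r=0$. Let $J:=\det(x_j\,\partial F_i/\partial x_j)$ be the toric Jacobian. It is non-zero in $E$, because $E/k$ is separable. The \emph{global residue} of $g\in E$ is $\tau(g):=\Tr_{E/k}(g/J)$.

\begin{lemma}\label{dual}
The $C_\pp$-dual of $N_\pp(b)$ for the pairing $(g,g')\mapsto\tau(gg')$ is $N_\pp(h_P-1-b)$.
\end{lemma}

\begin{proof}
The ring $O_\pp$ is finite and flat over $C_\pp$, and is locally the complete intersection given by \eqref{local}. For such rings the Dedekind different $\mathfrak D$ equals the K\"ahler different \citep[\S10]{Kun}, so it is locally generated by $\det(\partial G_i/\partial y_j)$. On $W$ we have
\[
J=\pm\,x^{a_1+\dots+a_n}\,y_1\cdots y_n\det(\partial G_i/\partial y_j).
\]
Hence $\ord_vJ-\ord_v\mathfrak D=1-h_P(v)$ at each $W_v$ above $\pp$, while $J$ and $\mathfrak D$ have the same order at the other closed points. The dual of $N_\pp(b)$ is the fractional ideal $J\,\mathfrak D^{-1}N_\pp(b)^{-1}$, and the claim follows.
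\end{proof}

If $R\notin\pp$, the lemma says that $O_\pp$ is its own dual, so $\tau(B)\subset C[1/R]$. Thus $\tau$ specializes to a linear form on $\cA$ whenever $R(f)\ne0$, in any characteristic and whatever the multiplicities of the roots.

To fix signs, choose a real system $f^\circ$ with $\dd$ simple roots in $(\CC^*)^n$ and $R(f^\circ)\neq0$. Normalize the facet resultants by $\Res_v(f^\circ)>0$. Set $\varepsilon:=(-1)^\eta$, where $\eta$ is the number of pairs of non-real roots of $f^\circ$ plus the number of its real roots with $J<0$.

\begin{theorem}\label{vdm}
For any two sets $\MM,\MM'$ of $\dd$ Laurent monomials,
\begin{equation}\label{gram}
\det\big(\tau(mm')\big)_{m\in\MM,\,m'\in\MM'}
=\pm\,\Delta_\MM\Delta_{\MM'}\prod_v\Res_v^{h_P(v)-h_\MM(v)-h_{\MM'}(v)-1}.
\end{equation}
If $f$ is a system over any field with $R(f)\ne0$, and $\xi_1,\dots,\xi_\dd$ are its roots repeated according to multiplicity, then
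\begin{equation}\label{vand}
\det\big(m(\xi_i)\big)^2_{1\le i\le\dd,\ m\in\MM}
=\varepsilon\,\frac{\Delta_\MM(f)^2}{\prod_v\Res_v(f)^{2h_\MM(v)-h_P(v)+1}}\prod_{i=1}^\dd J(\xi_i).
\end{equation}
\end{theorem}

\begin{proof}
If one of the sets is not a basis of $E$, both sides of \eqref{gram} vanish. Otherwise, express $\MM$ in a basis of $N_\pp(h_\MM)$ and $\MM'$ in the dual basis. By Lemma \ref{dual}, the left-hand side has order
\[
[N_\pp(h_\MM):\MM]+[N_\pp(h_P-1-h_\MM):\MM']
\]
at $\pp$. By \eqref{shift} and \eqref{order}, so does the right-hand side. This holds for every $\pp$, which proves \eqref{gram}.

Take $\MM'=\MM$, in the same order, and suppose that $\Delta_\MM\ne0$. A small real perturbation of $f^\circ$ changes neither $\eta$ nor the signs of the $\Res_v(f^\circ)$, so we may assume that $\Delta_\MM(f^\circ)\ne0$. The real quadratic form $g\mapsto\sum_\xi g(\xi)^2/J(\xi)$ on the quotient algebra of $f^\circ$ has exactly $\eta$ negative squares. So the sign in \eqref{gram} is $\varepsilon$.

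Finally, $\Tr(mm')=\tau(Jmm')$. Hence $\det(\Tr(mm'))$ is the product of $\det(\tau(mm'))$ and the norm of $J$. This identity specializes at $f$, because $B_\qq$ is free over $C_\qq$. In $\cA$, the determinant $\det(\Tr(mm'))$ is the left-hand side of \eqref{vand}, and the norm of $J$ is $\prod_iJ(\xi_i)$.
\end{proof}

\begin{remark}
When there is a multiple root, both sides of \eqref{vand} vanish, but \eqref{gram} still expresses $\Delta_\MM(f)^2$ through a $\dd\times\dd$ determinant. Also, by \eqref{formula} and Theorem \ref{sub}(2), every irreducible factor of $R$ is coprime to $\Delta_\MM$ for some $\MM$. So no further factor can be cancelled in \eqref{vand} for all $\MM$ at once.
\end{remark}

\begin{corollary}
Let $\ell_{i,v}$ be the mixed volume, in the lattice $v^\perp\cap\ZZ^n$, of the faces in direction $v$ of the polytopes $P_j$ with $j\ne i$. If $\Delta_\MM\ne0$, then it is homogeneous in the coefficients of $F_i$, of degree
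\[
\frac12\Big(\sum_v\big(2h_\MM(v)-h_P(v)+1\big)\ell_{i,v}-\dd\Big).
\]
\end{corollary}

\begin{proof}
In these coefficients, the left-hand side of \eqref{gram} is homogeneous of degree $-\dd$, and $\Res_v$ is homogeneous of degree $\ell_{i,v}$ \citep{DS}. Take $\MM'=\MM$.
\end{proof}

\section{Comparison with Dense Systems and Mixed Monomial Bases}\label{comp}

We first recover the results of \citet{DJ}. Let $r=n$ and $A_i=d_i\Theta\cap\ZZ^n$. The facet normals of $P$ are $-e_1,\dots,-e_n$ and $v_0=(1,\dots,1)$, and $\Res_{v_0}$ is the resultant of the leading forms. Put $\rho:=\sum_i(d_i-1)$, and let $\delta$ be the largest degree in $\MM$. We may assume that $\delta\ge\rho$, since otherwise $\MM$ is never a basis \citep[Corollary 2.6]{DJ}. Take
\[
\Lambda=(\delta-\rho)\Theta-\tfrac{n}{n+1}(1,\dots,1).
\]
The lattice points of $Q_I$ are the monomials of degree at most $\delta-\sum_{i\in I}d_i$. So $\mathbf K(\Lambda,\MM)$ is the complex that defines Chardin's subresultant $\Delta^\delta_{\MM_\delta}$ of the homogenized set $\MM_\delta$. Formulas \eqref{formula} and \eqref{crit} give
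\[
\Delta^\delta_{\MM_\delta}=\pm\Delta_\MM\prod_j\Res_{-e_j}^{\nu_j},\qquad
\cP_\MM=\pm\Res_{v_0}\Delta^\delta_{\MM_\delta}.
\]
Thus Theorem \ref{mt} becomes their Theorem 4.1.

The product of $x_1\cdots x_n$ over the roots is $\pm\Res_{v_0}^{-n}\prod_j\Res_{-e_j}$, by Lemma \ref{val} or by \citet{DS}. If we use this to replace $J$ by the usual Jacobian in \eqref{vand}, the fraction becomes $\pm(\Delta^\delta_{\MM_\delta})^2/\Res_{v_0}^{2\delta-\rho+1}$. This is their Theorem 6.2.

We turn to the bases of \citet{ER} and \citet{PS}, with $r=0$. Theorem \ref{mt} gives the exact set of systems for which each of them is a basis. The polyhedral deformation of \citet{HS1}, which also underlies the construction of Pedersen and Sturmfels, produces further sets with $\Delta_\MM\neq0$.

Choose functions $\omega_i:A_i\to\ZZ$. For $w\in\QQ^n$, let $A_i(w)$ be the set where $\omega_i(a)+\langle a,w\rangle$ is least, and let $\dd_w$ be the mixed volume of these sets. The set $\Omega:=\{w:\dd_w>0\}$ is finite, and $\sum_w\dd_w=\dd$ \citep{HS1}.

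\begin{proposition}\label{patch}
Let $\MM$ be a disjoint union of sets $\MM_w$ of cardinality $\dd_w$, for $w\in\Omega$. Suppose there are rational numbers $\lambda_w$ such that
\begin{equation}\label{sep}
\langle m,w\rangle+\lambda_w<\langle m,w'\rangle+\lambda_{w'}\qquad\text{for }m\in\MM_w,\ w'\in\Omega\setminus\{w\}.
\end{equation}
If the subresultant of each $\MM_w$ for the supports $A_1(w),\dots,A_n(w)$ is non-zero in $\KK[c_{i,a}]$, then so is $\Delta_\MM$.
\end{proposition}

\begin{proof}
After scaling the $\omega_i$, $w$ and $\lambda_w$ by a common positive integer, we may assume that they are all integral. Put $\KK':=\KK(c_{i,a})$, and consider the system $f_i=\sum_ac_{i,a}z^{\omega_i(a)}x^a$ over $\KK'((z))$. Its coefficients are algebraically independent over $\KK$, and facet resultants are primitive. So its quotient algebra $\cA$ has dimension $\dd$, by Theorem \ref{mt}.

For $w\in\Omega$, substitute $x_j=z^{w_j}y_j$ and divide each equation by its lowest power of $z$. We obtain a system over $\KK'[[z]]$ whose reduction is the generic system with supports $A_i(w)$. By Theorem \ref{mt}, $\MM_w$ is a basis for this reduction. As in the proof of Proposition \ref{free}, the quotient algebra over $\KK'[[z]]$ has a finite free factor $B_w$ with the same reduction. Thus $\{y^m:m\in\MM_w\}$ is a basis of $B_w$.

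Consider the linear map $\cA\to\bigoplus_wB_w[1/z]$ given by $x^u\mapsto(z^{\langle u,w\rangle+\lambda_w}y^u)_w$. By \eqref{sep}, for $m\in\MM_w$ it sends $z^{-\langle m,w\rangle-\lambda_w}x^m$ to an element congruent modulo $z$ to the basis vector $y^m$ of $B_w$. So $\MM$ is linearly independent in $\cA$, hence a basis, and $\Delta_\MM(f)\ne0$.
\end{proof}

For generic $\omega_i$, each $A_i(w)$ with $w\in\Omega$ has two elements. The hypothesis on the subresultant of $\MM_w$ then says, for any $\KK$, that $\MM_w$ is a system of representatives of $\ZZ^n$ modulo the lattice spanned by the $n$ differences. The lattice points of the mixed cells $\sum_i\conv A_i(w)$, translated by a generic vector $\beta\in\QQ^n$, have this property. They satisfy \eqref{sep} with
\[
\lambda_w=-\langle\beta,w\rangle-\sum_i\min_{a\in A_i}\big(\omega_i(a)+\langle a,w\rangle\big).
\]
These are the bases of Emiris and Rege, and their subresultants are therefore non-zero in every characteristic.

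Proposition \ref{patch} gives only a sufficient condition. For each given $\MM$, formula \eqref{formula} decides whether $\Delta_\MM$ is the zero polynomial, but we do not have a combinatorial description of all the sets for which it is. Even for dense systems, that problem includes the conjecture of \citet{MS} for complete intersections.

\begin{thebibliography}{99}

\bibitem[Bender \& Telen(2022)]{BT}
Bender, M.~R., Telen, S., 2022. Toric eigenvalue methods for solving sparse polynomial systems. Math. Comp. 91, 2397--2429.

\bibitem[Bernstein(1975)]{Ber}
Bernstein, D.~N., 1975. The number of roots of a system of equations. Funct. Anal. Appl. 9, 183--185.

\bibitem[Bus\'e \& D'Andrea(2004)]{BD}
Bus\'e, L., D'Andrea, C., 2004. On the irreducibility of multivariate subresultants. C. R. Acad. Sci. Paris, Ser. I 338, 287--290.

\bibitem[Canny \& Emiris(1993)]{CE}
Canny, J., Emiris, I.~Z., 1993. An efficient algorithm for the sparse mixed resultant. Lecture Notes in Comput. Sci. 673, 89--104. Springer.

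\bibitem[Cattani et al.(1998)]{CDS}
Cattani, E., Dickenstein, A., Sturmfels, B., 1998. Residues and resultants. J. Math. Sci. Univ. Tokyo 5, 119--148.

\bibitem[Chardin(1995)]{Cha}
Chardin, M., 1995. Multivariate subresultants. J. Pure Appl. Algebra 101, 129--138.

\bibitem[Cox et al.(2011)]{CLS}
Cox, D., Little, J., Schenck, H., 2011. Toric varieties. Graduate Studies in Mathematics 124. American Mathematical Society.

\bibitem[D'Andrea \& Jeronimo(2005)]{DJ}
D'Andrea, C., Jeronimo, G., 2005. Subresultants and generic monomial bases. J. Symbolic Comput. 39, 259--277. Numbering as in arXiv:math/0301355.

\bibitem[D'Andrea \& Jeronimo(2024)]{DJ2}
D'Andrea, C., Jeronimo, G., 2024. Sparse Nullstellensatz, resultants and determinants of complexes. arXiv:2407.13450.

\bibitem[D'Andrea \& Khetan(2005)]{DK}
D'Andrea, C., Khetan, A., 2005. Macaulay style formulas for toric residues. Compos. Math. 141, 713--728.

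\bibitem[D'Andrea et al.(2006)]{DKS1}
D'Andrea, C., Krick, T., Szanto, A., 2006. Multivariate subresultants in roots. J. Algebra 302, 16--36.

\bibitem[D'Andrea et al.(2013)]{DKS2}
D'Andrea, C., Krick, T., Szanto, A., 2013. Subresultants in multiple roots. Linear Algebra Appl. 438, 1969--1989.

\bibitem[D'Andrea \& Sombra(2015)]{DS}
D'Andrea, C., Sombra, M., 2015. A Poisson formula for the sparse resultant. Proc. London Math. Soc. 110, 932--964.

\bibitem[Emiris \& Rege(1994)]{ER}
Emiris, I.~Z., Rege, A., 1994. Monomial bases and polynomial system solving. Proceedings of ISSAC '94, 114--122. ACM.

\bibitem[Gel'fand et al.(1994)]{GKZ}
Gel'fand, I.~M., Kapranov, M.~M., Zelevinsky, A.~V., 1994. Discriminants, resultants, and multidimensional determinants. Birkh\"auser.

\bibitem[Herrero et al.(2013)]{HJS}
Herrero, M.~I., Jeronimo, G., Sabia, J., 2013. Affine solution sets of sparse polynomial systems. J. Symbolic Comput. 51, 34--54.

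\bibitem[Huber \& Sturmfels(1995)]{HS1}
Huber, B., Sturmfels, B., 1995. A polyhedral method for solving sparse polynomial systems. Math. Comp. 64, 1541--1555.

\bibitem[Huber \& Sturmfels(1997)]{HS2}
Huber, B., Sturmfels, B., 1997. Bernstein's theorem in affine space. Discrete Comput. Geom. 17, 137--141.

\bibitem[Kunz(1986)]{Kun}
Kunz, E., 1986. K\"ahler differentials. Vieweg.

\bibitem[Macaulay(1902)]{Mac}
Macaulay, F.~S., 1902. Some formulae in elimination. Proc. London Math. Soc. (1) 35, 3--27.

\bibitem[Matsumura(1986)]{Mat}
Matsumura, H., 1986. Commutative ring theory. Cambridge University Press.

\bibitem[Mondal(2021)]{Mon}
Mondal, P., 2021. How many zeroes? Springer. See also arXiv:1806.05346.

\bibitem[Moreno-Soc\'{\i}as(2003)]{MS}
Moreno-Soc\'{\i}as, G., 2003. Degrevlex Gr\"obner bases of generic complete intersections. J. Pure Appl. Algebra 180, 263--283.

\bibitem[Pedersen \& Sturmfels(1996)]{PS}
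Pedersen, P., Sturmfels, B., 1996. Mixed monomial bases. Progr. Math. 143, 307--316. Birkh\"auser.

\bibitem[Rojas(1999)]{Roj}
Rojas, J.~M., 1999. Toric intersection theory for affine root counting. J. Pure Appl. Algebra 136, 67--100.

\bibitem[Stacks Project(2026)]{St}
The Stacks Project Authors, 2026. The Stacks Project. \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
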